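\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\nat}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathit{Prob}}
\newcommand{\init}{s_{\mathit{init}}}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\hsize}
{\sc #1}\\ {\bf Instance} #2\\ {\bf Task} #3\end{minipage}}\par\medskip}

\title{Undecidable Problems for Decisive Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the Markov chains induced by probabilistic vector addition systems with states (PVASS), probabilistic lossy channel systems (PLCS) and probabilistic noisy Turing machines (PNTM). Abdulla, Ben Henda and Mayr used the decisiveness of these chains to solve many of their safety and liveness problems. We show that the problems they left open are all unsolvable.

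1. Whether a PVASS visits a control-state infinitely often with probability zero is undecidable with three counters, and $\Pi^0_2$-complete with some fixed number of counters. The same holds for almost certain reachability of a single state, and for decisiveness w.r.t.\ a single state. All weights are constant.

2. With five counters, the probability of visiting a control-state infinitely often cannot be approximated with any error smaller than one. For some PVASS it is an uncomputable real number.

3. Whether a control-state is reached with probability at least $1/2$ is $\Pi^0_1$-complete for PVASS with two counters, for PLCS with one channel and any fixed loss rate, and for PNTM with one tape and any fixed noise level. In all three models this probability can be transcendental.
\end{abstract}

\section{Introduction}

\paragraph{Decisive Markov chains.}
A Markov chain is \emph{decisive} w.r.t.\ a set $F$ if almost every run reaches $F$ or the set $\widetilde F$ of states from which $F$ is unreachable. Abdulla, Ben Henda and Mayr \cite{ABM07} introduced this notion and established it for PLCS, for PNTM with targets given by control-states, and for PVASS with upward-closed targets. They derived algorithms for most qualitative and approximate quantitative questions about reachability ($\Diamond F$) and repeated reachability ($\Box\Diamond F$). The following questions remained.
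\begin{enumerate}[$\bullet$]
\item For PVASS, can one decide whether $\Box\Diamond F$ has probability zero, or whether a downward-closed set is reached almost certainly?
\item For PVASS, can one approximate the probability of $\Box\Diamond F$?
\item In the three models, can one compare the probability of reaching a control-state with $1/2$? Is this probability always definable in $(\R,+,*,\le)$? For PLCS, the question of a closed form goes back to Rabinovich \cite{Rab03}.
\end{enumerate}

\paragraph{Later work.}
Br\'azdil et al.\ identified decidable cases of zero-reachability in probabilistic counter systems \cite{BKKNK14}, and analyzed the long-run behavior of PVASS with one counter and of a subclass with two \cite{BKKN15}. Finkel, Haddad and Ye \cite{FHY23} proved that decisiveness is undecidable if one allows zero-tests, or weights which are polynomials in the counters; see also \cite{FHYJF25}. Weights which depend on the counters also underlie the universality of stochastic reaction networks \cite{SCWB08}. The approximation algorithms for upward-closed targets were recently extended and made quantitative in \cite{FFFY26,FFY26}. To our knowledge, the questions above have stayed open.

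The difficulty is that a PVASS has no zero-tests and only constant weights. Whatever it can do when a counter is zero, it also does with constant probability when the counter is large. Errors in a simulation of a counter machine therefore occur at a constant rate. Message losses and tape noise have the same effect in the other two models.

\paragraph{Our contribution.}
We answer all these questions negatively; see Table~\ref{tab}. In both of our constructions, errors remain frequent but cancel in expectation.
\begin{enumerate}[$\bullet$]
\item In a \emph{signed simulation} (Section~\ref{sec:signed}), each run carries a sign, and the faulty runs cancel exactly. This settles the exact quantitative questions. Repeating the simulation gives the results for three and five counters.
\item In a \emph{reliable simulation} (Section~\ref{sec:reliable}), a PVASS follows an infinite computation forever with probability close to one. We also control all runs which fail to do so. This gives $\Pi^0_2$-completeness. Thus the first question is as hard as almost certain termination of arbitrary probabilistic programs, although the probability-one question for $\Box\Diamond F$ is decidable \cite{ABM07}.
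\end{enumerate}

\begin{table}[t]
\centering\small
\begin{tabular}{|p{3.7cm}|p{3.1cm}|p{4.3cm}|p{3.1cm}|}\cline{2-4}
\multicolumn{1}{l|}{} & {\bf PLCS} & {\bf PVASS} & {\bf PNTM}\\\hline
$\Prob(\init\models\Box\Diamond F)=0$ & Decidable \cite{ABM07} & $\Pi^0_2$-complete;\newline Theorems~\ref{thm:pi2} and \ref{thm:three} & Decidable \cite{ABM07}\\\hline
Approximate\newline $\Prob(\init\models\Box\Diamond F)$ & Solvable \cite{ABM07} & Unsolvable;\newline Theorems~\ref{thm:five} and \ref{thm:real} & Solvable \cite{ABM07}\\\hline
$\Prob(\init\models\Diamond F)\ge 1/2$ & $\Pi^0_1$-complete;\newline Theorem~\ref{thm:exact} & $\Pi^0_1$-complete;\newline Theorem~\ref{thm:exact} & $\Pi^0_1$-complete;\newline Theorem~\ref{thm:exact}\\\hline
$\Prob(\init\models\Diamond F)$\newline always algebraic & No; Theorem~\ref{thm:trans} & No; Theorem~\ref{thm:trans} & No; Theorem~\ref{thm:trans}\\\hline
\end{tabular}
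\caption{Results for sets $F$ defined by control-states.}\label{tab}
\end{table}

\paragraph{Related techniques.}
Encoding signed weights as differences of probabilities or of path counts is a classical device \cite{Tur69,FFK94}. Computation by flows with piecewise constant derivatives is due to Asarin, Maler and Pnueli \cite{AMP95}, and the alternating update of two copies of a state to Branicky \cite{Bra95}. Gamarnik \cite{Gam02} proved that stability of walks in the orthant is undecidable, using deterministic walks with exact zero-tests.

Closest to Section~\ref{sec:reliable} is the proof by Baeumer and Kresin \cite{BK26} that stationarity of Hawkes processes with inhibition is undecidable. It also reduces from a mortality problem, and uses an oscillator as a clock, extra coordinates which penalize invalid states, and a scale which grows faster than the noise. There the rates depend on the size of the state, the dimension grows with the machine, and the outcome is $\Sigma^0_1$-hardness. What we add is a way to realize such a flow with constant weights and no zero-tests, and a use of the noise itself to eliminate degenerate encodings, which yields $\Pi^0_2$-hardness.

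\section{Markov Chains and System Models}

We use the models of \cite{ABM07}. We write $\Prob(s\models\phi)$ for the probability that a run from the state $s$ satisfies $\phi$. A chain is decisive w.r.t.\ $F$ if $\Prob(s\models\Diamond F\vee\Diamond\widetilde F)=1$ for every $s$. A control-state also denotes the set of all states in which it occurs.

Each model has finitely many control-states and transitions. Transitions have constant positive rational weights, which can be scaled to integers. An enabled transition is chosen with probability proportional to its weight. Where a deadlock is possible we add a self-loop without effect.
\begin{enumerate}[$\bullet$]
\item In a \emph{PVASS} with $d$ counters, a transition adds a vector in $\{-1,0,1\}^d$. It is enabled if the counters stay non-negative.
\item In a \emph{PLCS}, a transition sends a message to a FIFO channel, receives a given message from its head, or only changes the control-state. Between transitions, each message is lost independently with a rational probability $\lambda\in(0,1)$.
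\item A \emph{PNTM} is a Turing machine with weighted transitions and a rational noise level $\epsilon\in(0,1)$. Before each step, noise strikes the scanned cell with probability $1-(1-\epsilon)^k$ and replaces its content by a uniformly random tape symbol. Here $k\ge1$ is the time since the last visit to the cell, or since the start. A deterministic PNTM is a noisy Turing machine (NTM) in the sense of \cite{AC05}.
\end{enumerate}

\begin{thm}[{\cite[Sections 4, 6 and 7]{ABM07}}]\label{thm:abm}
In all three models, $\Prob(s\models\Diamond F)$ can be approximated to arbitrary precision if $F$ is defined by control-states. For a PVASS and an upward-closed $F$, membership in $\widetilde F$ is decidable and $\Prob(s\models\Box\Diamond F)=1-\Prob(s\models\Diamond\widetilde F)$.
\end{thm}

Let $\varphi(t):=\sqrt{t\ln\ln t}$ for $t\ge16$.

\begin{lem}\label{lem:noise}
Let $M$ be a martingale with $M(0)=0$ and increments in $[-2,2]$.
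\begin{enumerate}[(a)]
\item For $N\ge16$, the probability that $|M(t)|>8\varphi(N+t)$ for some $t$ is at most $\sum_{j\ge\lfloor\log_2N\rfloor}2(j\ln2)^{-4}$.
\item If every increment has conditional variance at least $2/W$, for a constant $W$, then almost certainly $M(t)\le-\varphi(t)/\sqrt W$ infinitely often.
\end{enumerate}
\end{lem}
\begin{proof}
Azuma's maximal inequality bounds the probability of $\max_{t\le T}|M(t)|\ge a$ by $2e^{-a^2/8T}$. For (a), take $T=2^{j+1}$ and $a=8\varphi(2^j)$ to cover the times with $2^j\le N+t<2^{j+1}$.

For (b) we use Stout's law of the iterated logarithm \cite{Sto70}: if the increments are bounded and the sum $V_t$ of their conditional variances tends to infinity, then $\limsup M(t)/\varphi(V_t)=\sqrt2$ almost certainly. Apply this to $-M$, with $V_t\ge2t/W$.
\end{proof}

\section{Signed Simulations}\label{sec:signed}

We simulate two-counter machines \cite{Min67}, machines with one queue, and one-tape Turing machines. All of them start with empty memory and may contain \emph{choice} instructions with two successors. A halting computation of a queue machine must end with an empty queue. Each of the three kinds can simulate a Turing machine step by step, so that halting computations correspond one-to-one and do not become shorter.

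\begin{defi}\label{def:signed}
A \emph{signed simulation} of a machine $M$ is a probabilistic system with two absorbing control-states $\oplus$ and $\ominus$, one of which is reached almost certainly, such that
\[
\Prob(\init\models\Diamond\oplus)-\Prob(\init\models\Diamond\ominus)=\sum_\pi w(\pi).
\]
Here $\pi$ ranges over the halting computations of $M$. We require constants $\alpha<1$ and $b\ge2$, with $b\in\nat$, such that $0<w(\pi)\le\alpha^{|\pi|}$ and $b^{(|\pi|+1)^2}w(\pi)\in\nat$ for all $\pi$.
\end{defi}

In each construction, the control-state holds a control-state $q$ of $M$ and a sign $\sigma\in\{+1,-1\}$, initially $+1$. When $q$ is halting, the system moves to $\oplus$ or $\ominus$ according to the sign. To \emph{abort} means to move to $\oplus$ or $\ominus$ with probability $1/2$ each. Aborted runs contribute nothing to the difference above.

\subsection{Vector Addition Systems}

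We express a zero-test by the identity $[c=0]=1-[c>0]$.

\begin{lem}\label{lem:vass}
For every two-counter machine one can construct a signed simulation by a PVASS with two counters.
\end{lem}
\begin{proof}
An increment is executed with probability $1/6$, and each branch of a choice is taken with probability $1/6$. Otherwise the system aborts.

Consider an instruction ``if $c=0$ goto $q'$, else decrement $c$ and goto $q''$''. The system moves to one of three auxiliary control-states, chosen uniformly. Each has two transitions of weight 1, one of which aborts. In the three cases, the other one
\begin{enumerate}[(1)]
\item decrements $c$ and continues in $(q'',\sigma)$;
\item continues in $(q',\sigma)$;
\item decrements $c$, after which the system increments $c$ and continues in $(q',-\sigma)$.
\end{enumerate}
Every instruction aborts with probability at least $1/2$, so $\oplus$ or $\ominus$ is reached almost certainly.

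Let $V(q,v)$ be the difference between the probabilities of reaching $\oplus$ and $\ominus$ from $(q,+1)$ with counter values $v$. From $(q,-1)$ the difference is $-V(q,v)$. For a test with $c=0$ only (2) contributes, and $V(q,v)=\frac16V(q',v)$. For a test with $c>0$, let $v^-$ be $v$ with $c$ decremented. Then
\[
V(q,v)=\tfrac16\bigl(V(q'',v^-)+V(q',v)-V(q',v)\bigr)=\tfrac16V(q'',v^-).
\]
Thus at every non-halting configuration of $M$, the value of $V$ is $1/6$ times the sum of its values at the successors. Unfolding this $n$ times leaves a remainder of at most $3^{-n}$. We obtain $w(\pi)=6^{-|\pi|}$.
\end{proof}

\subsection{Lossy Channel Systems}

\begin{lem}\label{lem:lcs}
For every queue machine and every loss rate one can construct a signed simulation by a PLCS with one channel.
\end{lem}
\begin{proof}
Messages are pairs $(a,\tau)$ of a queue symbol and a tag $\tau=\pm1$. Sending or receiving $(a,\tau)$ multiplies $\sigma$ by $\tau$. An instruction which sends $a$ becomes two transitions of weight 1, one for each tag. A receive instruction becomes one transition of weight 2 for each message, which continues as $M$ does on $a$. A choice becomes two transitions of weight 1. Each non-halting control-state also has an aborting transition of weight 2, which is taken with probability at least $1/2$.

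A \emph{history} lists the transitions taken and the messages lost up to the arrival at a halting control-state of $M$. Its final sign is the product of the tags of the messages which were sent but not received. If there is such a message, flip the tag of the first one. No probability depends on tags or signs, so this is an involution on histories which preserves probabilities and reverses the final sign. Hence these histories cancel.

In the other histories every message is received. They have sign $+1$ and correspond, after erasing tags, to the halting computations $\pi$. The weight $w(\pi)$ is a product of $|\pi|$ factors from $\{1/2,1/4\}$ and of $(1-\lambda)^m$. Here $m\le|\pi|^2$ is the sum of the queue lengths along $\pi$.
\end{proof}

\subsection{Noisy Turing Machines}

\begin{lem}\label{lem:ntm}
For every Turing machine $M$ and every noise level one can construct a signed simulation by a PNTM with one tape. It is an NTM if $M$ is deterministic.
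\end{lem}
\begin{proof}
Tape symbols are pairs $(a,\tau)$, where $\tau=\pm1$ and $a$ is a symbol of $M$ or a new symbol $\mathit{stop}$. The blank has tag $+1$. On reading $(a,\tau)$ the system multiplies $\sigma$ by $\tau$. If $a=\mathit{stop}$ or $q$ is halting, it moves to $\oplus$ or $\ominus$ according to the new sign. Otherwise it performs a step of $M$ and writes the tag $+1$. Choices have equal weights. In each step noise produces $\mathit{stop}$ with probability bounded away from zero, so almost every run reaches $\oplus$ or $\ominus$.

Let a history also record when noise strikes, even if it redraws the same symbol. If noise strikes at all, flip the tag drawn at the first strike. This tag is read once and then overwritten. So we again have an involution which preserves probabilities and reverses the final sign.

The histories without a strike are the halting computations $\pi$, with sign $+1$. The weight $w(\pi)$ is $2^{-j}(1-\epsilon)^m$, where $j$ is the number of choices in $\pi$ and $|\pi|\le m\le(|\pi|+1)^2$.
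\end{proof}

\subsection{Repeated Simulations}\label{sec:rounds}

Let $M$ be a deterministic two-counter machine which begins by clearing its counters. Let $V(v)$ be the value of Lemma~\ref{lem:vass} at its initial control-state. Then $V>0$ everywhere if $M$ halts, and $V=0$ everywhere otherwise.

An \emph{attempt} on a counter is a choice, with equal weights, between decrementing it and doing nothing. A \emph{round} starts in a control-state $q_F$ and makes eight attempts on each of the two counters. It then runs the signed simulation on the current values. The \emph{outcome} is $+1$ at $\oplus$ and $-1$ at $\ominus$. The round ends with a final part, specified later, which never increases the two counters and returns to $q_F$. Let $v_n$ be the counter values at the start of round $n$, and $o_n$ its outcome.

\begin{lem}\label{lem:rounds}
In every round, each outcome has conditional probability at least $1/4$. If $M$ does not halt, then the $o_n$ are independent fair signs. If $M$ halts, then the chain $(v_n)$ started at $0$ is positive recurrent, and the stationary mean $\beta$ of $o_n$ is positive.
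\end{lem}
\begin{proof}
The first instruction aborts with probability at least $1/2$, which gives the first claim. Given the past, the mean of $o_n$ is an average of values of $V$. This gives the claims on fairness and on $\beta$.

Every $v$ can reach $0$ by successful attempts and immediate aborts, so the states reachable from $0$ form an irreducible chain. The simulation starts at most two instructions on average, each adding at most one to $\|v\|_1$. If $\|v_n\|_1\ge16$, the attempts subtract at least four on average. The drift of $\|v_n\|_1$ is thus bounded above everywhere and at most $-2$ outside a finite set. Positive recurrence follows by Foster's criterion.
\end{proof}

\section{Reliable Simulations}\label{sec:reliable}

In this section a counter value $v$ is stored as a ratio $16^v$ between two growing quantities. We first define a flow which computes on such ratios and tolerates wrong answers to its tests. Then we construct a PVASS whose expected motion is this flow.

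\begin{defi}
A \emph{stateless machine} $\K$ with $k$ counters is a partial map $\delta$ from subsets of $\{1,\dots,k\}$ to $\Z^k$, with $\delta_i(S)\ge-1$ for $i\in S$ and $\delta_i(S)\ge0$ for $i\notin S$. From $v\in\nat^k$ with support $S$, it moves to $v+\delta(S)$ if this is defined, and halts otherwise. It is \emph{mortal} if it halts from every $v$.
\end{defi}

We fix such a machine for the rest of the section.

\subsection{The Flow}

Let $D\ge1$ be an integer which bounds all $\delta_i(S)$, and put
\[
K:=16^{D+2},\qquad K':=16^DK,\qquad\Lambda:=4K',\qquad\text{so that } K=8\sqrt\Lambda .
\]
Let $\kappa_0(S):=K$. For $i\ge1$ let $\kappa_i(S):=16^{\delta_i(S)}K$, or $K$ if $\delta(S)$ is undefined. These are integers in $[1,K']$.

A \emph{point} $x$ consists of a \emph{clock} $c=(c_1,c_2)\in\R^2$, a number $h$, and two \emph{banks} $y^0,y^1\in\R^{k+1}$ with coordinates $0,\dots,k$. Let $\Phi$ be the following family of linear forms. It contains $c_1$ and $c_2$. For both ways of naming the banks $y,y'$, it contains
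\[
y_i-4y_0,\quad 2y_i-y_0,\quad 2y_0-y_i,\quad y_i-8y_0\quad(i\ge1),\qquad \kappa_i(S)y_i-y'_i\quad(i\ge0,\ \text{all }S).
\]
The size of this family depends only on $k$. An \emph{answer} is an arbitrary map $\sigma:\Phi\to\{+1,-1\}$. It determines a velocity $g(\sigma)$ as follows.
\begin{enumerate}[$\bullet$]
\item The signs $\sigma(c_1),\sigma(c_2)$ \emph{report} a quadrant $j\in\{0,1,2,3\}$, numbered counterclockwise from $(+,+)$. We let $\dot c:=\rho^j(-1,\Lambda)$, where $\rho$ is the rotation by $\pi/2$.
\item Let $y:=y^{j\bmod2}$ and let $y'$ be the other bank. The \emph{reported set} is $S:=\{i\ge1\mid\sigma(y_i-4y_0)=+1\}$. We let $\dot y:=0$ and $\dot y'_i:=\sigma(\kappa_i(S)y_i-y'_i)$ for $0\le i\le k$.
\item The answer is \emph{accepting} if $\delta(S)$ is defined and, for all $i\ge1$, we have $\sigma(2y_i-y_0)=+1$ and at least one of $\sigma(2y_0-y_i)$ and $\sigma(y_i-8y_0)$ is $+1$. We let $\dot h:=1$ for accepting answers and $\dot h:=-2$ otherwise.
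\end{enumerate}
Intuitively, the clock spirals outwards. During each quarter turn one bank is held, while the other moves to the encoding of the next configuration. The number $h$ falls when the machine halts or the encoding is ambiguous.

\begin{defi}
Let $C\ge1$. A \emph{$C$-orbit} is a continuous path $x(s)$, $s\ge N$, with $\dot x(s)=g(\sigma_s)$ for piecewise constant answers $\sigma_s$, such that $\sigma_s(\ell)$ is the sign of $\ell(x(s))$ whenever $|\ell(x(s))|>C\varphi(s)$.
\end{defi}

\subsection{Properties of Orbits}

We fix a $C$-orbit. Here the constants in $O(\cdot)$ and the meaning of ``large'' depend only on $\K$ and $C$, and can be computed from them.

\begin{lem}\label{lem:clock}
Suppose that $c(s)=\rho^j(a,b)$ with $a,b\ge0$, where $r:=a+b$ is large and $r\ge s$. Then there is $s'\ge s$ with $c(s')=\rho^{j+1}(r',0)$, where
\[
s'-s=a+O(\varphi(r))\qquad\text{and}\qquad r'=b+\Lambda a+O(\varphi(r)).
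\]
Quadrant $j$ is reported throughout $[s,s']$, except on a set of measure $O(\varphi(r))$.
\end{lem}
\begin{proof}
By symmetry let $j=0$. Put $\eps:=C\varphi(3r)$, and consider times up to $s+2r\le3r$. While $c_1>\eps$, quadrant 0 or 3 is reported, so $\dot c_2\ge1$ and $\dot c_1\ge-1$. While $c_2>\eps$, quadrant 0 or 1 is reported, so $\dot c_1\le-1$ and $\dot c_2\ge-1$.

If $b<3\eps$ then $a>r-3\eps$, so $c_2$ reaches $3\eps$ within time $3\eps$. Once $c_2\ge3\eps$, quadrant 0 is reported as long as $c_1>\eps$. After that, $c_1$ reaches $0$ within time $\eps$; call this moment $s'$. Thus $\dot c=(-1,\Lambda)$ except for a total time of at most $4\eps$. The estimates follow, and they show that $s'\le s+2r$.
\end{proof}

Now assume that $c(s_0)=\rho^j(r_0,0)$, where $r_0$ is large and $r_0\ge s_0$. Iterating Lemma~\ref{lem:clock} divides time into \emph{phases} $[s_n,s_{n+1}]$ with $c(s_n)=\rho^{j+n}(r_n,0)$. With $\eps_n:=\varphi(r_n)$, induction gives
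\begin{equation}\label{eq:phases}
s_{n+1}-s_n=r_n+O(\eps_n),\quad r_{n+1}=\Lambda r_n+O(\eps_n),\quad s_n\le r_n,\quad 2\eps_n\le\eps_{n+1}\le\tfrac K4\eps_n .
\end{equation}
In phase $n$ we have $\varphi(s)=O(\eps_n)$. We also have $\eps_n=O(\varphi(s))$ if $n\ge1$ or $s_0=r_0$.

A time in phase $n$ is \emph{regular} if quadrant $(j+n)\bmod4$ is reported. The other times of the phase have measure $O(\eps_n)$. The bank $y^{(j+n)\bmod2}$ is the \emph{source} of the phase, and the other one is the \emph{target}. Let $u^n$ be the value of the source at time $s_n$. Let $B_n$ be the largest absolute value of a coordinate of either bank at that time. The phase is \emph{settled} if $8K'B_n\le r_n$.

\begin{lem}\label{lem:track}
\begin{enumerate}[(a)]
\item In phase $n$ the source stays within $O(\eps_n)$ of $u^n$. Coordinate $0$ of the target stays within $O(\eps_n)$ of the interval between its initial value and $Ku^n_0$.
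\item Some phase is settled, and every phase after a settled one is settled.
\item If phase $n$ is settled, then $u^{n+1}_0=Ku^n_0+O(\eps_n)$. If moreover the same set $S$ is reported at all its regular times, then $u^{n+1}_i=\kappa_i(S)u^n_i+O(\eps_n)$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
Bank coordinates have speed at most 1, and the source is constant at regular times. This gives the first part of (a).

Let $I_i$ be the convex hull of the numbers $\kappa_i(S)u^n_i$, where $S$ ranges over the sets reported at regular times of the phase. At a regular time, coordinate $i$ of the target moves towards $I_i$ at unit speed, unless it is already within $O(\eps_n)$ of $I_i$. At the other times it moves by $O(\eps_n)$ in total. Since $I_0=\{Ku^n_0\}$, we obtain the rest of (a).

We also obtain $B_{n+1}\le K'B_n+O(\eps_n)$. As $r_{n+1}\ge3K'r_n$, this gives $B_{n+1}/r_{n+1}\le\frac13B_n/r_n+O(\eps_n/r_n)$, and (b) follows.

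In a settled phase the initial distance to $I_i$ is at most $(K'+1)B_n\le r_n/4$, which is less than the regular time available. So $u^{n+1}_i$ is within $O(\eps_n)$ of $I_i$, proving (c).
\end{proof}

We call a phase \emph{rejecting} if no answer at a regular time of the phase is accepting.

\begin{lem}\label{lem:sim}
There is a constant $L$ with the following property. Suppose that phase $m$ is settled and $u^m_0\ge L\eps_m$. Then $u^{n+1}_0/\eps_{n+1}\ge2u^n_0/\eps_n$ for all $n\ge m$, and the following hold.
\begin{enumerate}[(a)]
\item If no phase $n\ge m$ is rejecting, then $\K$ is not mortal.
\item Let $u^m=u^m_0\cdot(1,16^{v_1},\dots,16^{v_k})$ with $v\in\nat^k$. If $\K$ halts from $v$, then some phase $n\ge m$ is rejecting. Otherwise the answers at all regular times after $s_m$ are accepting.
\end{enumerate}
\end{lem}
\begin{proof}
For large $L$, Lemma~\ref{lem:track}(c) and induction give $u_0^{n+1}\ge\frac K2u^n_0$. The first claim then follows from \eqref{eq:phases}. In particular, the numbers $\eta_n:=\eps_n/u^n_0$, $n\ge m$, have sum at most $2/L$.

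In phase $n$, a comparison of the ratio $y_i/y_0$ of the source with $\frac12$, $2$, $4$ or $8$ is answered as it would be for $u^n_i/u^n_0$, unless the latter is within $O(1/L)$ of the threshold. Put $\xi^n_i:=\log_{16}(u^n_i/u^n_0)$ when the ratio is positive. On this scale the thresholds are $-\frac14,\frac14,\frac12,\frac34$.

Call the phase \emph{clear} if every $\xi^n_i$ is defined and lies in $[-\frac13,\frac13]\cup[\frac23,\infty)$. For large $L$, every phase which is not rejecting is clear. In a clear phase, the set $S_n:=\{i\mid\xi^n_i>\frac12\}$ is reported at all regular times, and $u_i^n\ge u_0^n/3$. If $\delta(S_n)$ is defined, Lemma~\ref{lem:track}(c) therefore gives
\begin{equation}\label{eq:step}
\xi^{n+1}=\xi^n+\delta(S_n)+O(\eta_n).
\end{equation}
We take $L$ so large that these errors have sum less than $1/10$ in each coordinate.

(a) All phases $n\ge m$ are clear, and all $\delta(S_n)$ are defined. The vector $\bar\xi^n:=\xi^m+\sum_{m\le p<n}\delta(S_p)$ is within $1/10$ of $\xi^n$. Hence $\bar\xi^n_i>\frac12$ for $i\in S_n$, and $|\bar\xi^n_i|<\frac12$ for $i\notin S_n$. So $v^n:=\lfloor\bar\xi^n+\frac12\rfloor$ lies in $\nat^k$, has support $S_n$, and satisfies $v^{n+1}=v^n+\delta(S_n)$. This is an infinite run of $\K$.

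(b) Let $v=v^m,v^{m+1},\dots$ be the run of $\K$ from $v$. By induction with \eqref{eq:step}, $\xi^n$ is within $1/10$ of $v^n$ whenever $v^n$ exists. Then phase $n$ is clear, $S_n$ is the support of $v^n$, and the ratio conditions for acceptance hold at all regular times. So the answers at regular times are all accepting if $\delta(S_n)$ is defined, and none is accepting otherwise.
\end{proof}

\subsection{From the Flow to a PVASS}

We describe a Petri net with constant weights. Besides $\Phi$ we use two \emph{guard forms}, $h$ and $y^0_0/A$. The integer $A\ge1$ will be fixed in the proof of Theorem~\ref{thm:sim}.

For each $\ell\in\Phi$ there are two \emph{sensor} places $p^+_\ell,p^-_\ell$, and the \emph{register} $R_\ell$ is the number of tokens on $p^+_\ell$ minus the number on $p^-_\ell$. For each guard form $\ell$ there is one \emph{guard} place, and $R_\ell$ is its number of tokens. A marking is \emph{alive} if both guards are marked.

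A set $T$ of sensor places is \emph{resolved} if it contains no pair $p^+_\ell,p^-_\ell$. It then defines an answer $\sigma_T$, with $\sigma_T(\ell)=+1$ iff $p^+_\ell\in T$. Let $G(T):=g(\sigma_T)$ if $T$ is resolved, and $G(T):=0$ otherwise. We put
\[
\gamma(T):=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}G(T'),\qquad\text{so that}\qquad\sum_{T'\subseteq T}\gamma(T')=G(T).
\]
This inversion replaces tests for emptiness by tests for non-emptiness. The net has the following transitions, where to \emph{test} a place means to require a token on it.
\begin{enumerate}[(T1)]
\item For each set $T$ and each form $\ell$, in $\Phi$ or a guard form, with $\ell(\gamma(T))\ne0$: test $T$ and both guards, and change $R_\ell$ by the sign of $\ell(\gamma(T))$. This is done by adding a token to $p^+_\ell$ or $p^-_\ell$, or by adding or removing a token of the guard. The weight is $|\ell(\gamma(T))|$.
\item For each place $p$: remove a token from $p$. The weight is 1.
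\item For each place $p$: test $p$ and both guards, and add a token to $p$. The weight is 1.
\item For each $\ell\in\Phi$: remove a token from both $p^+_\ell$ and $p^-_\ell$. The weight is $3w_0$, where $w_0$ is the total weight of (T1)--(T3) for $A=1$.
\end{enumerate}
The total weight is at most $W:=w_0(1+3|\Phi|)$, whatever the value of $A$.

Let $\zeta\le\infty$ be the first time at which the marking is not alive. From then on only (T2) and (T4) can fire, and the net reaches the empty marking.

Each transition takes at most one token from each place and puts at most two. A PVASS can therefore execute it in three steps from a central control-state $q_0$. The first step takes the tokens and carries the weight, and the other two put tokens. The number of counters depends only on $k$. Let $q_F$ be the control-state entered in the first step of (T3) for the guard $h$. This transition has probability at least $1/W$ in every alive marking, and is disabled in all others. With $s_\bot:=(q_0,0)$ we obtain, for every initial marking $\mu$,
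\begin{equation}\label{eq:pvass}
\Prob((q_0,\mu)\models\Box\Diamond q_F)=\Prob_\mu(\zeta=\infty)=1-\Prob((q_0,\mu)\models\Diamond s_\bot).
\end{equation}
By (T2), the state $s_\bot$ is reachable from every state. By (T2) and (T3), every alive marking is reachable from the marking $\mathbf 1$ with one token on each place.

\paragraph{The path of a run.}
For $t<\zeta$, let $T_t$ be the set of marked sensor places after $t$ transitions of the net. Let $w_t\in[1,W]$ be the total enabled weight. Put $a_t:=1/w_t$ if $T_t$ is resolved, and $a_t:=0$ otherwise. The contributions of (T2) and (T3) to the drift of $R_\ell$ cancel, and (T4) does not change $R_\ell$. Hence the conditional mean of $R_\ell(t+1)-R_\ell(t)$ is
\[
\frac1{w_t}\sum_{T\subseteq T_t}\ell(\gamma(T))=\frac{\ell(G(T_t))}{w_t}=a_t\,\ell(G(T_t)).
\]
Given $N$ and a point $x_0$, let $\theta_t:=N+\sum_{t'<t}a_{t'}$. Let $x$ be the path which starts at $x(N)=x_0$ and has velocity $G(T_t)$ on $[\theta_t,\theta_{t+1}]$. Then, for $t\le\zeta$,
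\begin{equation}\label{eq:reg}
R_\ell(t)-\ell(x(\theta_t))=R_\ell(0)-\ell(x_0)+M_\ell(t),
\end{equation}
where $M_\ell$ is a martingale.

We need two more inequalities. Let $J$ be the sum, over $\ell\in\Phi$, of the smaller of the token counts of $p_\ell^+$ and $p_\ell^-$. It changes by at most 1 per step. If $T_t$ is not resolved, then (T4) fires with probability at least $3/4$, so $J$ has drift at most $-1/2$. If $n_t$ is the number of times before $t$ with a resolved set, we get
\begin{equation}\label{eq:junk}
0\le J(t)\le J(0)+n_t-\tfrac12(t-n_t)+M_J(t).
\end{equation}

Next let $R_c:=(R_{c_1},R_{c_2})$. Let $e_t\in\{\pm1\}^2$ be $+1$ exactly at the positive entries of $R_c(t)$. Then $\|R_c\|_1$ increases in step $t$ by at least $e_t\cdot(R_c(t+1)-R_c(t))$. If $T_t$ is resolved, then $e_t$ is the reported quadrant, and $e_t\cdot\dot c=\Lambda-1$. Therefore
\begin{equation}\label{eq:spiral}
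\|R_c(t)\|_1\ge(\Lambda-1)(\theta_t-N)+M_c(t).
\end{equation}

Here $M_\ell$, $M_J$ and $M_c$ are martingales which start at $0$, have increments in $[-2,2]$, and are stopped at $\zeta$. We call a run \emph{$N$-typical} if they are all bounded by $8\varphi(N+t)$ in absolute value for all $t$, and if $J(0)$ and all $|R_\ell(0)-\ell(x_0)|$ are at most $\varphi(N)$. By Lemma~\ref{lem:noise}(a), the condition on the martingales holds with probability tending to 1 as $N\to\infty$, effectively and uniformly in the initial marking.

\begin{lem}\label{lem:orbit}
There is a constant $C$, computable from $\K$ and independent of $A$, such that the following holds for large $N$ and every $N$-typical run. The path $x$ is a $C$-orbit, or can be extended to one if $\zeta<\infty$. Moreover:
\begin{enumerate}[(a)]
\item If $\zeta=\infty$, then $\theta_t\le N+t\le6W\theta_t$ for all $t$, and $h(s)\ge-C\varphi(s)$ for all $s$.
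\item If both guard forms exceed $C\varphi(s)$ at $x(s)$ for all $s$, then $\zeta=\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $t\le\zeta$. By \eqref{eq:junk}, $t\le3n_t+18\varphi(N+t)\le3n_t+(N+t)/2$. Since $n_t\le W(\theta_t-N)$, we get $N+t\le6W\theta_t$. Clearly $\theta_t\le N+t$.

By \eqref{eq:reg}, $|R_\ell(t)-\ell(x(\theta_t))|\le9\varphi(6W\theta_t)$. The forms have bounded speed and $a_t\le1$. So, for a suitable $C$, we have $|R_\ell(t)-\ell(x(s))|\le C\varphi(s)$ at $s=\theta_t$, and on all of $[\theta_t,\theta_{t+1}]$ if $t<\zeta$.

When $T_t$ is resolved, $\sigma_{T_t}(\ell)=+1$ iff $R_\ell(t)>0$. This gives the condition on answers. Applying the same bound to the guards gives (a) and (b). If $\zeta<\infty$, we continue $x$ by reading the true signs at unit intervals. This is a $C$-orbit provided that $C$ bounds the speed of all forms.
\end{proof}

\subsection{Correctness}

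\begin{thm}\label{thm:sim}
From $\K$ one can compute a value of $A$ for which the net has the following properties.
\begin{enumerate}[(a)]
\item If $\K$ is mortal, then $\Prob_\mu(\zeta=\infty)=0$ for every marking $\mu$.
\item Given $v\in\nat^k$ and a rational $\eta>0$, one can compute an alive marking $\mu$ such that $\Prob_\mu(\zeta=\infty)\le\eta$ if $\K$ halts from $v$, and $\Prob_\mu(\zeta=\infty)\ge1-\eta$ otherwise.
\end{enumerate}
\end{thm}
\begin{proof}
We use the constant $C$ of Lemma~\ref{lem:orbit}. Thus $L$ and the constants in $O(\cdot)$ do not depend on $A$. We begin with an observation about typical runs with $h(N)\le N$. If phase $n$ is rejecting, then $h(s_n)\le s_n\le r_n$ and \eqref{eq:phases} give
\[
h(s_{n+1})\le-r_n+O(\eps_n)<-C\varphi(s_{n+1}).
\]
By Lemma~\ref{lem:orbit}(a), \emph{a rejecting phase implies $\zeta<\infty$}.

(a) Let $x_0:=0$. Almost every run is $N$-typical for all sufficiently large $N$. Let $M$ be the martingale of the guard $y^0_0/A$. Before $\zeta$, this guard goes up and down with probability at least $1/W$ each, so the increments of $M$ have conditional variance at least $2/W$. We continue $M$ after $\zeta$ by fair steps $\pm1$ and apply Lemma~\ref{lem:noise}(b). It follows that almost every run with $\zeta=\infty$ has $M(t)\le-\varphi(t)/\sqrt W$ infinitely often.

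Consider such a run, and fix a large $N$ for which it is $N$-typical. We show that $\K$ is not mortal.

By \eqref{eq:reg}, \eqref{eq:spiral} and Lemma~\ref{lem:orbit}(a), $\|c(\theta_t)\|_1\ge3\theta_t$ for all sufficiently large $t$. Apply Lemma~\ref{lem:clock} at such a time. It yields $s'$ and $r'$ with
\[
s'\le r/3+a+O(\varphi(r))\le r'.
\]
So the orbit can be divided into phases from $s'$ on. By Lemma~\ref{lem:track}(b), all but finitely many of them are settled.

The guard never becomes empty. By \eqref{eq:reg}, for infinitely many $t$ we therefore have
\[
y^0_0(\theta_t)\ge A\bigl(\varphi(t)/\sqrt W-R(0)\bigr)\ge\frac{A\,\varphi(\theta_t)}{2\sqrt W},
\]
where $R(0)$ is the initial content of this guard. Let $\theta_t$ lie in phase $n$, where phase $n-1$ is settled. By Lemma~\ref{lem:track}, coordinate $0$ of the target starts at $u^{n-1}_0+O(\eps_n)=u^n_0/K+O(\eps_n)$. Whether $y^0$ is the source or the target, we obtain
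\[
y^0_0(\theta_t)\le K\max(u^n_0,0)+O(\eps_n).
\]
Since $\eps_n=O(\varphi(\theta_t))$, we can fix $A$, depending only on $\K$, so that these two inequalities force $u^n_0\ge L\eps_n$. No phase is rejecting, by the observation. So $\K$ is not mortal by Lemma~\ref{lem:sim}(a).

(b) Let $N$ be a fourth power. Define $x_0$ by
\[
c:=(N,0),\qquad h:=N,\qquad y^0:=y^1:=N^{3/4}(1,16^{v_1},\dots,16^{v_k}).
\]
Let $\mu$ be the marking with $R_\ell=\lfloor\ell(x_0)\rfloor$ for all $\ell$ and $J=0$. Phases begin at $s_0=r_0=N$. Choose $N$ so large that $\mu$ is alive, that runs are $N$-typical with probability at least $1-\eta$, that phase $0$ is settled, and that $N^{3/4}\ge L'\varphi(N)$. The constant $L'\ge L$ is chosen below.

Consider an $N$-typical run. If $\K$ halts from $v$, then Lemma~\ref{lem:sim}(b) gives a rejecting phase, so $\zeta<\infty$.

Otherwise all answers at regular times are accepting. Up to a time $s$ in phase $n$, the other times have measure $O(\eps_0+\dots+\eps_n)=O(\varphi(s))$. Hence $h(s)\ge s-O(\varphi(s))>C\varphi(s)$. Furthermore, $u^n_0\ge L'\eps_n$ by Lemma~\ref{lem:sim}. So Lemma~\ref{lem:track} gives
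\[
y^0_0(s)\ge u^n_0/K-O(\eps_n)>AC\varphi(s)
\]
for a sufficiently large constant $L'$. Thus $\zeta=\infty$ by Lemma~\ref{lem:orbit}(b).
\end{proof}

\section{Qualitative Repeated Reachability}

\problem{Zero\_Rep\_Reach}{A PVASS, a state $\init$, and an upward-closed set $F$.}{Decide if $\Prob(\init\models\Box\Diamond F)=0$.}

We treat this problem together with almost certain reachability and decisiveness. Mortality problems for counter machines are known to be $\Pi^0_2$-complete (see \cite{KS07}). We need a version with a fixed number of counters.

\begin{lem}\label{lem:mortal}
There is a $k$ such that mortality of stateless machines with $k$ counters is $\Pi^0_2$-hard.
\end{lem}
\begin{proof}
Fix a counter machine $U$ which halts on input $(e,n)$ iff program $e$ halts on $n$. Let $M_e$ have further counters $n,t,b$ and a scratch counter, and the following program.
\begin{enumerate}[(1)]
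\item Clear all counters except $n$ and $t$, and increment $t$.
\item Copy $t$ to $b$ and $n$ to the second input of $U$. Add $e$ to the first input, in one instruction.
\item Run $U$, decrementing $b$ before each step. Halt if $U$ halts, and go to (1) when $b$ is exhausted.
\end{enumerate}
Each inner loop exhausts a counter. So from any configuration $M_e$ halts or reaches (1), and from there it halts iff $U$ halts on $(e,n)$. Thus $M_e$ halts from all configurations iff program $e$ is total, a $\Pi^0_2$-complete property. The numbers of counters and instructions do not depend on $e$.

We may assume that no instruction jumps to itself. Introduce one counter per instruction. Let $\delta(S)$ be defined iff $S$ contains exactly one of these counters and its instruction is not halting. In this case $\delta(S)$ performs the instruction and moves one unit to the counter of the next instruction. A vector which does not encode a configuration of $M_e$ halts within one step.
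\end{proof}

\begin{thm}\label{thm:pi2}
There is a $d$ such that the following problems are $\Pi^0_2$-complete for PVASS with $d$ or more counters.
\begin{enumerate}[(a)]
\item {\sc Zero\_Rep\_Reach}, even if $F$ is a single control-state.
\item Whether $\Prob(\init\models\Diamond F)=1$ for a downward-closed $F$, even if $F$ is a single state.
\item Whether the induced Markov chain is decisive w.r.t.\ a downward-closed $F$, even if $F$ is a single state.
\end{enumerate}
\end{thm}
\begin{proof}
The probability of reaching a decidable set is the limit of a computable increasing sequence of rationals. So it is a $\Pi^0_2$ statement that it equals 1, from one state or from all states. This gives the upper bounds. For (a) we use Theorem~\ref{thm:abm}. For (c) we use that reachability of a downward-closed set is decidable \cite{Jan90}.

For hardness, apply Theorem~\ref{thm:sim} to a machine from Lemma~\ref{lem:mortal}, and let $\init:=(q_0,\mathbf 1)$. If $\K$ is mortal, then by \eqref{eq:pvass} the state $s_\bot$ is reached almost certainly from every state, and $\Box\Diamond q_F$ has probability zero.

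Otherwise some alive marking has $\zeta=\infty$ with positive probability, and this marking is reachable from $\mathbf 1$. Hence $\Prob(\init\models\Box\Diamond q_F)>0$ and $\Prob(\init\models\Diamond s_\bot)<1$. Since $s_\bot$ is reachable from every state, the chain is not decisive w.r.t.\ $\{s_\bot\}$.
\end{proof}

The number $d$ obtained in this way is large. For undecidability, few counters suffice.

\begin{thm}\label{thm:three}
The three problems of Theorem~\ref{thm:pi2} are undecidable for PVASS with three counters.
\end{thm}
\begin{proof}
We add a counter $z$ to the rounds of Section~\ref{sec:rounds}. From $\oplus$ the system increments $z$ and returns to $q_F$. From $\ominus$ it may decrement $z$ and return to $q_F$, or decrement one of the other counters and stay in $\ominus$. All these weights are 1.

As long as rounds are completed, $z$ changes by $o_n$ in round $n$, and the law of a round does not depend on $z$. If $\ominus$ is entered with $z=0$, the run never returns to $q_F$ and almost certainly reaches $s_\bot:=(\ominus,0,0,0)$. So $\Box\Diamond q_F$ and $\Diamond s_\bot$ have complementary probabilities. The state $s_\bot$ is reachable from every state.

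If $M$ does not halt, then $z$ performs a symmetric random walk by Lemma~\ref{lem:rounds}. Hence $s_\bot$ is reached almost certainly from every state.

If $M$ halts, then $\frac1n\sum_{m<n}o_m\to\beta>0$ by the ergodic theorem. So these sums are almost certainly bounded below. For some $z_0$, the run from $(q_F,0,0,z_0)$ thus completes all rounds with positive probability. This state is reachable from $\init:=(q_F,0,0,0)$ by immediate aborts with outcome $+1$.

In all three problems the answer is therefore yes iff $M$ does not halt.
\end{proof}

\section{Approximate Quantitative Repeated Reachability}

\problem{Approx\_Quant\_Rep\_Reach}{A PVASS, a state $\init$, an upward-closed set $F$, and a rational $\eps>0$.}{Compute a rational $\theta$ with $\theta\le\Prob(\init\models\Box\Diamond F)\le\theta+\eps$.}

For $\eps\ge1$ the answer $\theta=0$ is always correct. We show that nothing better is possible. The idea is that the symmetric walk in three dimensions is transient, while an arbitrarily small inward drift makes it return.

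\begin{thm}\label{thm:five}
For every fixed $\eps<1$, {\sc Approx\_Quant\_Rep\_Reach} is unsolvable for PVASS with five counters, even if $F$ is a single control-state.
\end{thm}
\begin{proof}
We add counters $z=(z_1,z_2,z_3)$ to the rounds of Section~\ref{sec:rounds}, and let $F:=q_F$. The final part of a round chooses $i\in\{1,2,3\}$ uniformly. After $\oplus$ it makes one attempt on $z_i$. After $\ominus$ it does nothing with probability $1/2$. Otherwise it must decrement one of $z_1,z_2,z_3$; it then restores that counter and increments $z_i$.

Thus the run gets \emph{stuck} exactly when an increment is due while $z=0$, and $\Box\Diamond F$ holds for almost all runs which never get stuck. Until the run is stuck, we have
\[
z(n+1)=\max(0,z(n)+\Delta(n))
\]
in each coordinate. Here $\Delta(n)$ is $-o_n$ times a uniformly chosen unit vector with probability $1/2$, and $0$ otherwise. We define $z(n)$ by this recursion for all $n$. We start with $v_0=0$ and $z(0)=(H,H,H)$.

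Suppose that $M$ does not halt. Then $z(n)$ is the image of a lazy simple random walk on $\Z^3$ under the map which identifies $m$ with $-1-m$ in each coordinate. The probability that this walk ever visits $\{-1,0\}^3$ tends to $0$ as $H\to\infty$. So we can fix $H$, independently of $M$, such that $\Prob(\init\models\Box\Diamond F)>\eps$.

Suppose that $M$ halts. We use the argument of Loynes \cite{Loy62}. Take a stationary ergodic version of $(v_n,\Delta(n))$, indexed by $n\in\Z$. Each $\Delta_i(n)$ has mean $-\beta/6<0$. Hence
\[
Z_i(n):=\sup_{j\le n}\sum_{j\le m<n}\Delta_i(m)
\]
is finite and stationary, and $z_i(n)\le H+Z_i(n)$. So almost certainly there is a $B$ with $\|z(n)\|_1\le B$ infinitely often. This remains true if we condition on $v_0=0$, which has positive probability.

Whenever $\|z(n)\|_1\le B$, Lemma~\ref{lem:rounds} shows that the run gets stuck within $B+1$ rounds with probability at least $24^{-B-1}$. Therefore $\Prob(\init\models\Box\Diamond F)=0$.

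An approximation $\theta$ is thus positive iff $M$ does not halt.
\end{proof}

This leaves the possibility that each individual probability is computable. The reliable simulation excludes it.

\begin{thm}\label{thm:real}
There is a PVASS with a control-state $F$ such that the real number $\Prob(\init\models\Box\Diamond F)$ is Turing equivalent to the halting problem.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:sim} to the stateless version of the machine $U$, with $F:=q_F$ and $\init:=(q_0,\mathbf 1)$. The numbers $p(\mu):=\Prob_\mu(\zeta<\infty)$ can be approximated from below, uniformly in $\mu$. In particular, the halting problem computes $p(\mathbf 1)$.

Conversely, given an alive marking $\mu$, find a path from $\mathbf 1$ to $\mu$, and let $q>0$ be its probability. Then $p(\mathbf 1)=q\,p(\mu)+p'$. Here $p'$ is the probability that $\zeta<\infty$ and the run does not begin with this path, and it can also be approximated from below. With an oracle for $p(\mathbf 1)$ we can therefore approximate $p(\mu)$ from above as well. By Theorem~\ref{thm:sim}(b) with $\eta=1/4$, this decides whether $U$ halts on a given input. The claim follows from \eqref{eq:pvass}.
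\end{proof}

\section{Exact Quantitative Analysis}

\problem{Exact\_Quant\_Reach}{A system, a state $\init$, a set $F$ defined by control-states, and a rational $\nu$.}{Decide if $\Prob(\init\models\Diamond F)\ge\nu$.}

\begin{thm}\label{thm:exact}
{\sc Exact\_Quant\_Reach} is $\Pi^0_1$-complete for PVASS, PLCS and PNTM. Hardness holds for $\nu=1/2$ and for each of the following classes: PVASS with two counters; PLCS with one channel and any fixed loss rate; NTM with one tape and any fixed noise level.
\end{thm}
\begin{proof}
The inequality $\Prob(\init\models\Diamond F)<\nu$ is semi-decidable by Theorem~\ref{thm:abm}. For hardness, take a signed simulation of a deterministic machine $M$, given by Lemma~\ref{lem:vass}, \ref{lem:lcs} or \ref{lem:ntm}. Then $\Prob(\init\models\Diamond\ominus)=\frac12-\frac12\sum_\pi w(\pi)$. This equals $1/2$ if $M$ does not halt, and is smaller otherwise.
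\end{proof}

The bound of two counters is optimal. A PVASS with one counter is a probabilistic pushdown automaton, and for these the problem is decidable \cite{EKM06}.

In \cite[Section 9]{ABM07} three possibilities were left for each model: the probability is definable in $(\R,+,*,\le)$ effectively but not uniformly; it is definable but not effectively; or it is in general not definable. Since a definable real number is algebraic, the next theorem shows that the third possibility holds.

\begin{thm}\label{thm:trans}
There is a PVASS with two counters for which the probability of reaching some control-state is transcendental. The same holds for PLCS with one channel and any given loss rate, and for PNTM with one tape and any given noise level.
\end{thm}
\begin{proof}
Let $\mathit{tow}(0):=1$ and $\mathit{tow}(i+1):=2^{\mathit{tow}(i)}$. Let $M$ choose a number $j\ge1$, run deterministically for at least $\mathit{tow}(2j)$ steps, and halt, with exactly one halting computation for each $j$. Sort these computations by their lengths $T_1\le T_2\le\cdots$. We still have $T_j\ge\mathit{tow}(2j)$. Hence $T_{j+1}>2^{T_j}$ for infinitely many $j$, since otherwise $T_j\le\mathit{tow}(j+O(1))$.

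In a signed simulation of $M$, let $V:=\sum_\pi w(\pi)$, and let $V_j$ be the sum of the first $j$ terms. Then $Q_jV_j$ is an integer for $Q_j:=b^{(T_j+1)^2}$. At most $T$ computations have length $T$, so
\[
0<V-V_j\le\sum_{T\ge T_{j+1}}T\alpha^T .
\]
For every fixed $n$, the right-hand side is less than $Q_j^{-n}$ for all large $j$ with $T_{j+1}>2^{T_j}$. So $V$ is a Liouville number, and $\Prob(\init\models\Diamond\oplus)=(1+V)/2$ is transcendental.
\end{proof}

As $\oplus$ and $\ominus$ are absorbing, the hardness and transcendence results also hold for $\Box\Diamond F$.

\section{Conclusions and Future Work}

We have settled the open entries in the classification of \cite{ABM07}. For upward-closed targets in PVASS, decisiveness yields an approximation of $\Prob(\init\models\Diamond F)$ and a test for $\Prob(\init\models\Box\Diamond F)=1$. The first cannot be improved to an exact comparison. The second cannot be extended to probability zero or to approximation. Exact comparison is also impossible for PLCS and PNTM.

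We have found the least number of counters only for the exact quantitative problem. It remains open whether {\sc Zero\_Rep\_Reach} is decidable with two counters, and whether {\sc Approx\_Quant\_Rep\_Reach} is solvable with two, three or four. We also do not know the least number of counters for which Theorem~\ref{thm:pi2} holds.

\end{document}
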